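\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\1}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\sk}{\mathsf k}
\newcommand{\gm}{\gamma_{\min}}
\newcommand{\nrm}[1]{\lVert #1\rVert_\infty}
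\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\KL}{KL}

\title{Minimax and adaptive drift estimation for heavy-tailed multivariate
jump diffusions under $\sup$-norm risk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax rate for estimating the drift of a $d$-dimensional jump
diffusion in $\sup$-norm from a continuous record of length $T$. If the drift has
anisotropic H\"older smoothness with harmonic mean $\bar\beta$ and the L\'evy measure
has a moment of order $p\in(1,2]$, the rate is
$(\log T/T)^{\bar\beta/(q\bar\beta+d)}$, where $q=p/(p-1)$. Thus a second moment
suffices for the classical rate, and no lower moment does. The smoothness may be
arbitrarily low, and the invariant density only has to be bounded from below. Given a
bound on the condition number of the jump coefficient, one estimator attains the rate
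without knowing the smoothness or $p$. Such joint adaptation is impossible if this
coefficient may degenerate. We also find the minimax rate for smooth jump
coefficients, up to a logarithmic factor in one critical case.
\end{abstract}

\section{Introduction}\label{sec:intro}
Many dynamical systems combine small continuous fluctuations with rare large shocks.
A standard model for them is the jump diffusion
\begin{equation}\label{eq:sde}
X_t=X_0+\int_0^t b(X_s)\d s+\int_0^t\sigma(X_s)\d W_s
+\int_0^t\!\int_{\R^d}\gamma(X_{s-})z\,\tilde N(\mathrm ds,\mathrm dz),\qquad t\ge0.
\end{equation}
The drift $b$ takes values in $\R^d$, the coefficients $\sigma,\gamma$ take values in
$\R^{d\times d}$, $W$ is a Brownian motion, and $\tilde N$ is a compensated Poisson
random measure with L\'evy measure $\nu$. We want to recover a coordinate $b^j$ of the
drift in $\sup$-norm from $(X_t)_{t\le T}$, when $\sigma$, $\gamma$ and $\nu$ are unknown.

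The starting point of this work is a theorem of Dexheimer \cite[Theorem 5.2]{dex}.
It shows that adaptive Nadaraya--Watson estimators attain the classical rate
$(\log T/T)^{\bar\beta/(2\bar\beta+d)}$ if $\nu$ has an exponential moment, or if
$\nu$ has a third moment and $\gamma$ is nondegenerate. It requires
$\bar\beta>(d/2)\vee(2\wedge d)$, a bound on the transition density, and an invariant
density as smooth as the drift. Its estimators use known bounds on the coefficients,
the L\'evy measure and the invariant density. We remove these restrictions and find
the optimal rates when the tails are heavier. Write $q=p/(p-1)$ for $p\in(1,2]$.
\begin{itemize}
\item If $\nu$ has a second moment, an estimator that uses no model constants
attains the classical rate, however small $\bar\beta$ is (Theorem \ref{thm:adap}\,c).
\item If $\nu$ has a moment of order $p$, the minimax rate is
$(\log T/T)^{\bar\beta/(q\bar\beta+d)}$. For nondegenerate $\gamma$ it is attained
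adaptively in both $\beta$ and $p$ (Theorems \ref{thm:adap}\,a and \ref{thm:lower}).
For possibly degenerate $\gamma$, joint adaptation costs a power of $T$
(Theorem \ref{thm:noadap}).
\item If $\gamma$ is nondegenerate with smoothness $\theta\beta$, $0<\theta\le1$, the
minimax rate is
\[
(\log T/T)^{1/\kappa}\vee T^{-1/q},\qquad \kappa=(1-\theta)q+2\theta+d/\bar\beta,
\]
up to a factor $\log T$ when $\kappa=q$ (Theorems \ref{thm:smooth} and \ref{thm:lower}).
\end{itemize}

For continuous diffusions, adaptive multivariate drift estimation is treated in
\cite{strauch,as}. In the presence of jumps, Schmisser \cite{schmisser} and Mies
\cite{mies} study scalar processes, and Long and Qian \cite{lq} derive the asymptotics
of the Nadaraya--Watson estimator under stable noise. Noguchi and Ogihara \cite{no}
recently obtained $L^2$ rates for discretely observed multivariate processes, optimal
up to logarithmic factors, for L\'evy measures with exponential tails. We know of no
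earlier minimax result for the $\sup$-norm risk in \eqref{eq:sde} with heavy tails.

Several of our tools have precedents. Large jumps are removed in \cite{schmisser,dex},
and smooth jump filters appear in \cite{mies}. Tying the truncation to the confidence
level, and the exponent $1/q$, come from robust mean estimation \cite{catoni,bcl,dllo};
see \cite{bg} for nonparametric regression with finite variance. Our selection rule
tests pairs of estimators on a second sample, as in \cite{dl,gold}, and is penalised
as in \cite{gl}. Comparing two anisotropic bandwidths through their maximum goes back
to \cite{klp}. The main additional ingredients are a level set estimate that makes such
tests work without any smoothness of the invariant density (Lemma \ref{lem:level}), a
data-driven bound on the truncation bias (Lemma \ref{lem:tail}), a separate bandwidth
for each jump size, and lower bounds that hide a bump of the drift in the compensator.

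Section \ref{sec:prelim} fixes the assumptions. Section \ref{sec:conc} gives
concentration bounds for local means of the drift. These are turned into estimators
with fixed bandwidths in Section \ref{sec:drift} and into adaptive ones in Section
\ref{sec:adap}. Section \ref{sec:lower} contains the lower bounds, and Section
\ref{sec:concl} lists what remains open. Proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}
\subsection{Assumptions}
A \emph{model} is a stationary Markov weak solution of \eqref{eq:sde} together with its
coefficients. Its transition kernels are $P_t$ and its invariant law is $\mu$. We fix
$j\in\{1,\dots,d\}$ and estimate $b^j$ on $D=[0,1)^d$. By rescaling and covering, this
handles any compact set in a neighbourhood of which the assumptions hold. We write
$|\cdot|$ for both the Euclidean norm and Lebesgue measure. For a constant $M\ge1$,
the following three conditions are called $(\mathscr A)$.
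\begin{enumerate}[label=($\mathscr A$\arabic*),leftmargin=*]
\item $\mu(A)\ge|A|/M$ for all Borel sets $A\subset D$.
\item $\int\|P_t(x,\cdot)-\mu\|_{\mathrm{TV}}\,\mu(\mathrm dx)\le M\e^{-t/M}$ for all $t\ge0$.
\item On $D$ we have $|b^j|\le M$, $(\sigma\sigma^\top)_{jj}\le M$ and
$\|\gamma\|_{\mathrm{op}}\le1$.
\end{enumerate}
The last bound is a normalisation of a bounded $\gamma$, since a constant factor can be
moved from $\gamma$ to $\nu$. For $p\in(1,2]$, our tail condition is
\begin{equation}\tag{$\mathcal N_p$}\label{ass:N}
\int(|z|^2\wedge R|z|)\,\nu(\mathrm dz)\le MR^{2-p}\qquad\text{for all }R\ge1.
\end{equation}
For $p=2$ it says that $\int|z|^2\nu(\mathrm dz)\le M$. For $p<2$ it follows from
$\int(|z|^2\wedge|z|^p)\nu(\mathrm dz)\le M$, and it also holds for every $p$-stable
L\'evy measure with a suitable $M$. It implies
\begin{equation}\label{eq:tails}
\int_{|z|\ge R}|z|\,\nu(\mathrm dz)\le MR^{1-p},\qquad
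\nu(|z|\ge R)\le MR^{-p},\qquad R\ge1.
\end{equation}

\subsection{Additional assumptions and notation}
Some results require that, for a fixed $\gm\in(0,1)$,
\begin{equation}\tag{$\mathcal E$}\label{ass:E}
|\gamma(x)z|\ge\gm|z|\qquad\text{for all }x\in D,\ z\in\R^d.
\end{equation}
In view of our normalisation, $1/\gm$ bounds the condition number of $\gamma$ over $D$.
The supremum norm on $D$ is $\nrm\cdot$, and the risk of an estimator $\hat b$ is
$\cR(\hat b)=\E\nrm{\hat b-b^j}$.

\begin{definition}
Let $\beta\in(0,\infty)^d$ and let $\ell_i$ be the largest integer strictly below
$\beta_i$. The class $\cH(\beta,L)$ consists of the $f\colon D\to\R$ such that, for each
$i$, $\nrm{\partial_i^lf}\le L$ for $0\le l\le\ell_i$ and
\[
|\partial_i^{\ell_i}f(x+te_i)-\partial_i^{\ell_i}f(x)|\le L|t|^{\beta_i-\ell_i}
\qquad\text{whenever }x,\,x+te_i\in D.
\]
We put $\bar\beta=d/\sum_i\beta_i^{-1}$ and consider the following classes of models.
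\begin{itemize}
\item $\Sigma_p(\beta)$: the models with $(\mathscr A)$, \eqref{ass:N} and $b^j\in\cH(\beta,M)$.
\item $\Sigma_p(\beta,0)$: those in $\Sigma_p(\beta)$ that satisfy \eqref{ass:E}.
\item $\Sigma_p(\beta,\theta)$ for $0<\theta\le1$: those in $\Sigma_p(\beta,0)$ for which all
entries of $\gamma$ lie in $\cH(\theta\beta,M)$.
\end{itemize}
\end{definition}

With $q=p/(p-1)$, we set
\[
\ep_T(v)=\Big(\frac{\log T}{Tv}\Big)^{1/q},\qquad
\kappa(\theta)=(1-\theta)q+2\theta+\frac d{\bar\beta},\qquad
\psi_T(\theta)=\Big(\frac{\log T}T\Big)^{1/\kappa(\theta)}.
\]
Our estimators use polynomials of a fixed but arbitrary degree $\sk\ge0$, and the upper
bounds concern $\beta\in(0,\sk+1]^d$. We write $c,c'$ for positive constants that may
change between occurrences. They, and the meaning of ``large $T$'', depend only on
$d,\sk,p,\beta,\theta,\gm,M$ and the cut-off function $\chi$ below. A quantity whose
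definition involves division by zero is set to $0$.

\section{Concentration of local means}\label{sec:conc}
Split the observation period into $I_1=(0,T/2]$ and $I_2=(T/2,T]$. For a nonempty open
set $A\subset D$ let $\phi_A=1\wedge n\operatorname{dist}(\cdot,A^{\mathrm c})$, where $n$ is the
least positive integer with $|\{\phi_A=1\}|\ge|A|/2$. For a function $f$ and a
semimartingale $Z$ define
\begin{gather*}
\tau_i(A)=\int_{I_i}\phi_A(X_s)\d s,\qquad
\pi_{i,A}(f)=\frac1{\tau_i(A)}\int_{I_i}(\phi_Af)(X_s)\d s,\\
m_{i,A}(Z)=\frac1{\tau_i(A)}\int_{I_i}\phi_A(X_{s-})\d Z_s.
\end{gather*}
Thus $\pi_{i,A}$ is a random probability measure on $A$. We use $\phi_A$ instead of
$\1_A$ only so that the stochastic integrals can be computed path by path \cite{kar}.
Call $(i,A)$ \emph{admissible} if $|A|\ge(\log T)^5/T$ and either $i=1$ and $A$ is
deterministic, or $i=2$ and $A$ depends measurably on $(X_t)_{t\le T/2}$. The upper
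bounds use ergodicity only through the following one-sided estimate.

\begin{lemma}\label{lem:occ}
Assume $(\mathscr A)$. For large $T$ and admissible $(i,A)$,
\[
\P\big(\tau_i(A)<T|A|/(32M)\big)\le T^{-4}.
\]
\end{lemma}

Fix a smooth $\chi\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on
$[2,\infty)$. For $R\ge1$ put
\begin{align*}
Y^R_t&=X^j_t-\sum_{s\le t}\Delta X^j_s\big(1-\chi(|\Delta X_s|/R)\big),\\
G_R(x)&=\int(\gamma(x)z)^j\big(1-\chi(|\gamma(x)z|/R)\big)\nu(\mathrm dz).
\end{align*}
The process $Y^R$ is observable. On $\{X_{s-}\in D\}$, equation \eqref{eq:sde} gives
\begin{equation}\label{eq:dec}
\mathrm dY^R_s=(b^j-G_R)(X_s)\d s+\mathrm d\mathbb M^R_s,\qquad
|\Delta\mathbb M^R_s|\le2R,\qquad
\mathrm d\langle\mathbb M^R\rangle_s\le3MR^{2-p}\d s,
\end{equation}
where $\mathbb M^R$ is a local martingale. The last bound follows from \eqref{ass:N} and
$|z|^2\wedge4R^2\le2(|z|^2\wedge R|z|)$. Moreover,
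\begin{equation}\label{eq:G}
\nrm{G_R}\le\int_{|z|>R}|z|\,\nu(\mathrm dz)\le MR^{1-p}.
\end{equation}

To choose $R$ from the data, we need a computable substitute $\hat e(R)$ for this bias
bound. Let $u=4\log T$ and let $\mathsf R_T$ be the set of powers of two in $[\log T,T]$.
Put
\[
\tau_D=\int_{I_1}\1_D(X_s)\d s,\qquad
n(r)=\#\{s\in I_1:X_{s-}\in D,\ |\Delta X_s|>\gm r\}.
\]
We consider three choices, each with its own extra hypothesis.
\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item $\hat e(R)=4\tau_D^{-1}\sum_{r\in\mathsf R_T,\,r\ge R}r\,(n(r)-u)_+$, assuming \eqref{ass:E}.
\item $\hat e(R)=MR^{1-p}$, with no extra hypothesis.
\item $\hat e(R)=1/R$, assuming $p=2$ and $\int_{|z|>\log T}|z|^2\nu(\mathrm dz)\le1$.
\end{enumerate}

\begin{lemma}\label{lem:tail}
Assume $(\mathscr A)$, \eqref{ass:N} and one of (T1)--(T3). For large $T$ there is an event
$\Omega_0$ with $\P(\Omega_0)\ge1-T^{-3}$ on which, for all $R\in\mathsf R_T$,
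\[
\hat e(R)\le cR^{1-p},\qquad\nrm{G_R}\le\hat e(R)+c\,\ep_T(1).
\]
\end{lemma}

Now define the observable error bound
\[
r_{i,A}(R)=\frac1{\tau_i(A)}\Big(\frac1{4R}\int_{I_i}\phi_A(X_{s-})^2\d[Y^R]_s+4Ru\Big)+\hat e(R).
\]
Let $\hat R$ be its smallest minimiser in $\mathsf R_T$, and set
$\hat m_{i,A}=m_{i,A}(Y^{\hat R})$ and $\hat r_{i,A}=r_{i,A}(\hat R)$.

\begin{proposition}\label{prop:mean}
In the setting of Lemma \ref{lem:tail}, let $(i,A)$ be admissible. On $\Omega_0$, outside an
event of probability at most $cT^{-4}\log T$, we have $\tau_i(A)>0$ and
\[
|\hat m_{i,A}-\pi_{i,A}(b^j)|\le\hat r_{i,A}+c\,\ep_T(1),\qquad
\hat r_{i,A}\le c\,\ep_T(|A|).
\]
\end{proposition}

The proof compares $\hat R$ with a truncation level of order $(T|A|/\log T)^{1/p}$. In
\cite{dex} the level is of order $T^{1/4}$ for all bandwidths.

\section{Drift estimation}\label{sec:drift}
A bandwidth is a vector $h\in\{1,\frac12,\frac14,\dots\}^d$. It partitions $D$ into half-open
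\emph{cells} with side lengths $h_i$ and volume $V(h)=\prod_ih_i$. Let $\cV_h$ be the space of
functions that, on each cell, are polynomials of degree at most $\sk$ in each variable. Put
$\cB_f(h)=\inf_{g\in\cV_h}\nrm{f-g}$.

Divide every side of every cell into $J=4d(\sk+1)^2$ equal parts, and let $\cA_h$ be the
family of the resulting open boxes. For real numbers $y=(y_A)_{A\in\cA_h}$, let $\Fit_h(y)$
be the minimiser of
\[
\max_{A\in\cA_h}|y_A-\pi_{1,A}(g)|,\qquad g\in\cV_h,
\]
with the least $L^2(D)$ norm. This fit is stable however the path is distributed inside
the boxes.

\begin{lemma}\label{lem:fit}
If $\tau_1(A)>0$ for all $A\in\cA_h$, then $\Fit_h(y)$ is well defined, and for bounded
measurable $f$,
\[
\nrm{\Fit_h(y)-f}\le5\cB_f(h)+4\max_{A\in\cA_h}|y_A-\pi_{1,A}(f)|.
\]
\end{lemma}

We first apply this to $\Sigma_p(\beta,\theta)$ with known $p$, $\beta$ and $\theta\in(0,1]$.
Here the bias $G_R$ inherits the smoothness of $\gamma$. We can therefore estimate it from the
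large jumps, using wider cells for larger and rarer jumps. Write
$F_h(Z)=\Fit_h((m_{1,A}(Z))_{A\in\cA_h})$. For $\eta\in(0,1]$ let $h(\eta)$ be the bandwidth with
$h_i\le\eta^{1/(\theta\beta_i)}<2h_i$. With $\psi=\psi_T(\theta)$, set
\[
S=\frac d{\theta\bar\beta},\qquad R_0=\psi^{-(1-\theta)/(p-1)},\qquad
n_R=TR^{-p},\qquad\eta_R=\Big(\frac{\log(\e n_R)}{n_R}\Big)^{1/(2+S)}.
\]
Let $\tilde b_T$ be the function
\begin{equation}\label{eq:shell}
F_{h(\psi^\theta)}(Y^{R_0})+\sum_{R}F_{h(\eta_R)}(Y^{2R}-Y^R),
\end{equation}
clipped to $[-T,T]$. The sum runs over all $R=2^kR_0\le T^{1/p}$ with $k\ge0$.

\begin{theorem}\label{thm:smooth}
Let $p\in(1,2]$, $\beta\in(0,\sk+1]^d$ and $\theta\in(0,1]$. For large $T$,
\[
\sup_{\Sigma_p(\beta,\theta)}\cR(\tilde b_T)\le c
\begin{cases}
\psi_T(\theta),&\kappa(\theta)>q,\\
\psi_T(\theta)\log T,&\kappa(\theta)=q,\\
T^{-1/q},&\kappa(\theta)<q.
\end{cases}
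\]
\end{theorem}

\begin{remark}
For isotropic smoothness $\beta\ge1$ and Lipschitz $\gamma$ we have $\theta=1/\beta$, so
$1/\kappa(\theta)=\beta/(q(\beta-1)+2+d)$. If $\gamma$ is as smooth as the drift, the
classical rate is attained even with infinite variance, as long as $q<2+d/\bar\beta$.
\end{remark}

\section{Adaptive estimation}\label{sec:adap}
We now make no smoothness assumption on $\gamma$. From the first half of the record, compute
the candidates
\[
f_h=\Fit_h\big((\hat m_{1,A})_{A\in\cA_h}\big),\qquad
h\in\mathscr H_T=\{h:V(h)\ge(\log T)^6/T\}.
\]
We will compare them on the second half. The difference of two candidates is a polynomial only
on intersections of their cells, and these may be so small that the process never visits them.
The next lemma shows that the difference is nevertheless close to its maximum, up to a constant
factor, on a much larger set.

\begin{lemma}\label{lem:level}
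Let $c_0=\frac1{12}(\sk+1)^{-2d}$ and $0\ne g\in\cV_h+\cV_{h'}$. One of the sets
$\{g>c_0\nrm g\}$ and $\{-g>c_0\nrm g\}$ has measure at least $c_0(V(h)\wedge V(h'))$.
\end{lemma}

For each unordered pair $\{h,h'\}$ apply this to $g=f_h-f_{h'}$, and let $A_{h,h'}=A_{h',h}$ be
the interior of the larger of the two sets. Ties are broken by a fixed rule. Passing to the
interior does not change the measure. If $g=0$, take the interior of $D$. Define
\begin{align*}
\Upsilon(h)&=\max_{h'\in\mathscr H_T}
\big(|\hat m_{2,A_{h,h'}}-\pi_{2,A_{h,h'}}(f_h)|-\hat r_{2,A_{h,h'}}\big)_+,\\
\pen(h)&=\max\{\hat r_{2,A_{h,h'}}:h'\in\mathscr H_T,\ V(h')\ge V(h)\}.
\end{align*}
Let $\hat h$ minimise $\Upsilon+2\pen$ over $\mathscr H_T$, and let $\hat b_T$ be $f_{\hat h}$
clipped to $[-T,T]$.

\begin{proposition}\label{prop:oracle}
Assume $(\mathscr A)$, \eqref{ass:N} and one of (T1)--(T3). For large $T$, with probability at
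least $1-T^{-2}$,
\[
\nrm{\hat b_T-b^j}\le c\min_{h\in\mathscr H_T}\big(\cB_{b^j}(h)+\ep_T(V(h))\big).
\]
The same bound holds for $\cR(\hat b_T)$.
\end{proposition}

Our main result follows by choosing $h$.

\begin{theorem}\label{thm:adap}
Let $p\in(1,2]$ and $\beta\in(0,\sk+1]^d$.
\begin{enumerate}[a)]
\item With the choice (T1), $\hat b_T$ uses no model constant except $\gm$, and for large $T$,
\[
\sup_{\Sigma_p(\beta,0)}\cR(\hat b_T)\le
c\Big(\frac{\log T}T\Big)^{\frac{\bar\beta}{q\bar\beta+d}}.
\]
\item With the choice (T2), $\hat b_T$ uses only $p$ and $M$, and the same bound holds over
$\Sigma_p(\beta)$.
\item With the choice (T3), $\hat b_T$ uses no model constant, and for every model in
$\Sigma_2(\beta)$,
\[
\cR(\hat b_T)\in\mathcal O\bigg(\Big(\frac{\log T}T\Big)^{\frac{\bar\beta}{2\bar\beta+d}}\bigg).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
On a cube, the hypotheses of either part of \cite[Theorem 5.2]{dex} place the model in
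$\Sigma_2(\beta)$ for some $M$. Indeed, both of its moment conditions imply a second moment.
Also, if the invariant density $\rho$ is bounded below and $\rho$ and $b^j\rho$ are H\"older of
order $\beta$, then so is $b^j$. Part c) therefore gives the same rate under weaker hypotheses.
It needs neither transition densities nor nondegeneracy of $\sigma$ or $\gamma$, and it is
uniform over any subclass with a bounded moment of order greater than $2$.
\end{remark}

\section{Lower bounds}\label{sec:lower}
In this section, infima are over all estimators based on $(X_t)_{t\le T}$, and $M$ is at least
a constant that depends only on $d$, $p$ and the smoothness parameters.

\begin{theorem}\label{thm:lower}
Let $p\in(1,2]$, $\beta\in(0,\infty)^d$ and $\theta\in[0,1]$. For large $T$,
\[
\inf_{\hat b}\sup_{\Sigma_p(\beta,\theta)}\cR(\hat b)\ge c\,\big(\psi_T(\theta)\vee T^{-1/q}\big).
\]
\end{theorem}

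Since $\psi_T(0)=(\log T/T)^{\bar\beta/(q\bar\beta+d)}$, the rate in Theorem \ref{thm:adap} is
minimax on both $\Sigma_p(\beta,0)$ and $\Sigma_p(\beta)$. Theorem \ref{thm:smooth} is sharp
unless $\kappa(\theta)=q$. If $\theta<1$, the classical rate is attainable if and only if $p=2$.
The models in the proof have $\sigma$ equal to the identity and satisfy the transition density
bound assumed in \cite{dex}. Their L\'evy measures depend on $T$ in general. For $p=2$ and
$\theta=1$, however, $\psi_T(1)$ is obtained with one fixed Gaussian L\'evy measure, so higher
moments do not improve the classical rate.

Finally, condition \eqref{ass:E} cannot be dropped from Theorem \ref{thm:adap}\,a).

\begin{theorem}\label{thm:noadap}
Let $p\in(1,2)$ and $\beta,\beta'\in(0,\infty)^d$ with $\bar\beta'<\bar\beta$. For large $T$,
\[
\inf_{\hat b}\sup_{\Sigma_p(\beta)\cup\Sigma_2(\beta')}\cR(\hat b)\ge
c\,T^{-\bar\beta'/(q\bar\beta'+d)},
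\]
where $c$ may also depend on $\beta'$. The right side exceeds the minimax rate of each of the two
classes by a positive power of $T$.
\end{theorem}

\section{Conclusion}\label{sec:concl}
For a bounded jump coefficient, we have found the minimax $\sup$-norm rate for every smoothness
vector and every moment order $p>1$, and we have shown how joint adaptation depends on the
nondegeneracy of $\gamma$. The case of smooth $\gamma$ is less complete. A factor $\log T$
separates our bounds when $\kappa(\theta)=q$, the estimator \eqref{eq:shell} is not adaptive, and
the smoothness vector of $\gamma$ is assumed to be proportional to that of $b^j$. As in
\cite{dex}, adaptation holds up to a maximal smoothness chosen in advance. Discrete observations
are not treated.

\appendix
\section{Auxiliary results}
The following exponential inequalities are standard. We include the short proof.

\begin{lemma}\label{lem:mart}
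Let $v>0$ and $t\ge0$.
\begin{enumerate}[a)]
\item Let $K$ be an adapted pure jump process with $K_0=0$, jumps in $[0,1]$ and continuous
compensator $\Lambda$. Each of the events $\{K_t>2\Lambda_t+v\}$ and $\{K_t<\Lambda_t/2-v\}$ has
probability at most $\e^{-v}$.
\item Let $L$ be a local martingale with $L_0=0$, $|\Delta L|\le\delta$ and $\langle L\rangle$
continuous. Let $0<\lambda\le1/(2\delta)$. With probability at least $1-3\e^{-v}$,
\[
|L_t|\le\lambda[L]_t+v/\lambda\le2\lambda\langle L\rangle_t+2v/\lambda.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
a) Let $\Lambda(\mathrm ds,\mathrm dx)$ be the compensator of the jump measure of $K$. The processes
$\exp(\pm K_t-\int_0^t\!\int(\e^{\pm x}-1)\Lambda(\mathrm ds,\mathrm dx))$ are positive local
martingales. On $[0,1]$ we have $\e^x-1\le2x$ and $\e^{-x}-1\le-x/2$. Hence
$\exp(K_t-2\Lambda_t)$ and $\exp(\Lambda_t/2-K_t)$ have mean at most one, and Markov's inequality
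applies.

b) Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, the stochastic exponential of $\pm\lambda L$ is a
positive local martingale that dominates $\exp(\pm\lambda L-\lambda^2[L])$. This gives the first
inequality with probability at least $1-2\e^{-v}$. Part a), applied to
$\delta^{-2}\sum(\Delta L)^2$, gives $[L]_t\le2\langle L\rangle_t+\delta^2v$ with probability at
least $1-\e^{-v}$. Finally, $\lambda\delta^2\le1/\lambda$.
\end{proof}

Let $\Pi_h$ be the orthogonal projection of $L^2(D,\mathrm dx)$ onto $\cV_h$. It is the product of
commuting projections $\Pi^{(i)}_{h_i}$, each acting on one variable. The Legendre expansion shows
that the kernel of $\Pi^{(i)}_{h_i}$ is bounded by $\sum_{l\le\sk}(2l+1)/h_i=(\sk+1)^2/h_i$.
Consequently, for $x$ in a cell $Q$,
\begin{equation}\label{eq:proj}
|\Pi_hf(x)|\le(\sk+1)^{2d}\,\frac1{|Q|}\int_Q|f|.
\end{equation}

\begin{lemma}\label{lem:bias}
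If $f\in\cH(\beta,L)$ and $\beta\in(0,\sk+1]^d$, then $\cB_f(h)\le cL\sum_ih_i^{\beta_i}$.
\end{lemma}
\begin{proof}
Each $\Pi^{(i)}_{h_i}$ has norm at most $(\sk+1)^2$ for $\nrm\cdot$ and reproduces polynomials of
degree $\sk$ in $x_i$. Taylor's formula in $x_i$ therefore gives
$\nrm{f-\Pi^{(i)}_{h_i}f}\le cLh_i^{\beta_i}$. Now use the identity
$\mathrm{Id}-\Pi_h=\sum_i\Pi^{(1)}_{h_1}\cdots\Pi^{(i-1)}_{h_{i-1}}(\mathrm{Id}-\Pi^{(i)}_{h_i})$.
\end{proof}

\section{Proofs for Section \ref{sec:conc}}
\begin{proof}[Proof of Lemma \ref{lem:occ}]
Let $B=\{\phi_A=1\}$, so that $|B|\ge|A|/2$. Let $t_0$ be the left endpoint of $I_i$, and put
$\ell=(\log T)^2$ and $n=\lfloor T/(2\ell)\rfloor-1\ge T/(4\ell)$. For $s\in[0,\ell)$ consider
\[
K(s)=\sum_{k=1}^n\1_B(X_{t_0+s+k\ell}).
\]
Apply the Markov property and ($\mathscr A$2) to the $n$ sampling times in turn. The joint law of
$(X_t)_{t\le t_0}$ and the $n$ sampled points is then within $nM\e^{-\ell/M}$, in total variation,
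of the product of its marginals. Under the product law and given $B$, the variable $K(s)$ is
binomial with mean at least $n|B|/M\ge(\log T)^3/(8M)$. Chernoff's bound yields
\[
\P\big(K(s)<n|B|/(2M)\big)\le\e^{-(\log T)^3/(64M)}+nM\e^{-\ell/M}\le T^{-4}/2
\]
for large $T$. By Fubini's theorem and Markov's inequality, with probability at least $1-T^{-4}$
the set of $s$ with $K(s)\ge n|B|/(2M)$ has measure at least $\ell/2$. In that case
\[
\tau_i(A)\ge\int_0^\ell K(s)\d s\ge\frac{n\ell|B|}{4M}\ge\frac{T|A|}{32M}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
For (T2) and (T3) the claim follows from \eqref{eq:G}. Consider (T1), and write
$\bar\nu(r)=\nu(|z|>r)$. By \eqref{ass:E} and $\|\gamma\|_{\mathrm{op}}\le1$, the compensator
$\Lambda(r)$ of $n(r)$ satisfies
\[
\tau_D\bar\nu(r)\le\Lambda(r)\le\tau_D\bar\nu(\gm r).
\]
Let $\Omega_0$ be the event that $\tau_D\ge T/(32M)$ and that
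$\Lambda(r)/2-u\le n(r)\le2\Lambda(r)+u$ for all $r\in\mathsf R_T$. By Lemmas \ref{lem:occ} and
\ref{lem:mart}\,a), $\P(\Omega_0)\ge1-T^{-3}$ for large $T$.

On $\Omega_0$, \eqref{eq:tails} gives $(n(r)-u)_+\le c\tau_Dr^{-p}$, because
$\gm r\ge\gm\log T\ge1$. Summing over $r\ge R$ shows that $\hat e(R)\le cR^{1-p}$. In the other
direction, $\bar\nu(r)\le\tau_D^{-1}\big(2(n(r)-u)_++4u\big)$. With $R_*=(T/u)^{1/p}$, we obtain from
\eqref{eq:G} and \eqref{eq:tails} that
\[
\nrm{G_R}\le\sum_{r\in\mathsf R_T,\ R\le r\le R_*}2r\bar\nu(r)+MR_*^{1-p}
\le\hat e(R)+\frac{16uR_*}{\tau_D}+MR_*^{1-p}.
\]
The proof is complete, since $uR_*/T=R_*^{1-p}=(u/T)^{1/q}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
Write $\tau=\tau_i(A)$. By admissibility, $\1_{I_i}(s)\phi_A(X_{s-})$ is predictable. Let $L^R$ be
its integral against $\mathbb M^R$. By \eqref{eq:dec},
\[
m_{i,A}(Y^R)-\pi_{i,A}(b^j)=L^R_T/\tau-\pi_{i,A}(G_R),
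\]
and we have $[L^R]_T=\int_{I_i}\phi_A(X_{s-})^2\d[Y^R]_s$ and
$\langle L^R\rangle_T\le3MR^{2-p}\tau$.

Apply Lemma \ref{lem:occ}, and apply Lemma \ref{lem:mart}\,b) with $\delta=2R$, $\lambda=1/(4R)$ and
$v=u$ for every $R\in\mathsf R_T$. The exceptional events have total probability at most
$cT^{-4}\log T$. Outside them and on $\Omega_0$, for all $R\in\mathsf R_T$,
\[
|m_{i,A}(Y^R)-\pi_{i,A}(b^j)|\le r_{i,A}(R)+c\,\ep_T(1),\qquad
r_{i,A}(R)\le c\Big(R^{1-p}+\frac{Ru}{T|A|}\Big).
\]
Take $R=\hat R$ in the first inequality. In the second, take the largest power of two not exceeding
$(T|A|/u)^{1/p}$. It belongs to $\mathsf R_T$ for large $T$, because
$(\log T)^2/2\le(T|A|/u)^{1/p}\le T$. This gives $\hat r_{i,A}\le c\,\ep_T(|A|)$.
\end{proof}

\section{Proofs for Section \ref{sec:drift}}
\begin{proof}[Proof of Lemma \ref{lem:fit}]
Let $g\in\cV_h$. Markov's inequality for polynomials gives $|\partial_ig|\le2\sk^2\nrm g/h_i$ on each
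cell. Hence the oscillation of $g$ on any $A\in\cA_h$ is at most $2d\sk^2\nrm g/J\le\nrm g/2$.
Choosing a box on which $\sup_A|g|=\nrm g$, we get
\[
\nrm g\le2\max_{A\in\cA_h}|\pi_{1,A}(g)|.
\]
So the set of minimisers is nonempty, compact and convex, and $\hat g=\Fit_h(y)$ is well defined.
For any $g\in\cV_h$, the last display and the minimality of $\hat g$ give
\[
\nrm{\hat g-g}\le4\max_A|y_A-\pi_{1,A}(g)|\le4\max_A|y_A-\pi_{1,A}(f)|+4\nrm{f-g}.
\]
Add $\nrm{f-g}$ and take the infimum over $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
\emph{Step 1: smoothness of the truncation bias.}
The function $H(y)=y^j(\chi(|y|/2)-\chi(|y|))$ is smooth and supported in $\{1\le|y|\le4\}$. We have
$Y^{2R}_t-Y^R_t=\sum_{s\le t}RH(\Delta X_s/R)$, and on $D$ this process has drift
\[
g_R(x)=G_R(x)-G_{2R}(x)=R\int H(\gamma(x)z/R)\,\nu(\mathrm dz).
\]
By \eqref{eq:tails}, its martingale part has jumps at most $4R$ and predictable variation rate at
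most $16MR^{2-p}$ on $\{X_{s-}\in D\}$.

By \eqref{ass:E}, only $z$ with $R\le|z|\le4R/\gm$ contribute to $g_R$. For such $z$, the coordinates
of $x\mapsto\gamma(x)z/R$ lie in $\cH(\theta\beta,c)$. By the chain rule in each variable, so does
$x\mapsto H(\gamma(x)z/R)$. Thus \eqref{eq:tails} gives $g_R\in\cH(\theta\beta,cR^{1-p})$. Since
$G_R=\sum_{k\ge0}g_{2^kR}$, Lemma \ref{lem:bias} yields
\begin{equation}\label{eq:biasG}
\cB_{g_R}(h(\eta))+\cB_{G_R}(h(\eta))\le cR^{1-p}\eta,\qquad R\ge1,\ \eta\in(0,1].
\end{equation}

\emph{Step 2: the stochastic error.}
Note that $R_0^{1-p}=\psi^{1-\theta}$ and
\begin{equation}\label{eq:balance}
n_{R_0}\psi^{\theta(2+S)}=T\psi^{\kappa(\theta)}=\log T.
\end{equation}
In particular $1\le R_0\le T^{1/p}$. Every $\eta$ used in \eqref{eq:shell} satisfies
$1/T\le\eta^{2+S}\le1$, so $V(h(\eta))\ge2^{-d}\eta^S\ge2^{-d}T^{-S/(2+S)}$. Hence all boxes used are
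admissible for large $T$, and there are at most $cT\log T$ of them. Let $\Omega_1$ be the event that
$\tau_1(A)\ge T|A|/(32M)$ for all these boxes. By Lemma \ref{lem:occ},
$\P(\Omega_1^{\mathrm c})\le T^{-2}$. Because of the clipping, $\Omega_1^{\mathrm c}$ contributes at
most $2/T$ to the risk.

Let $(Z,f,R,\eta)$ be either $(Y^{R_0},b^j-G_{R_0},R_0,\psi^\theta)$ or $(Y^{2R}-Y^R,g_R,R,\eta_R)$.
For $A\in\cA_{h(\eta)}$ we have $m_{1,A}(Z)-\pi_{1,A}(f)=L_A/\tau_1(A)$. Here $L_A$ is the terminal
value of a martingale with jumps at most $4R$ and $\langle L_A\rangle\le cR^{2-p}\tau_1(A)$. Apply
Lemma \ref{lem:mart}\,b) with $\lambda=\eta/(8R)$, take a union bound over the at most $c\eta^{-S}$
boxes, and integrate over $v$. This gives
\[
\E\max_A\big(|L_A|-2\lambda\langle L_A\rangle\big)_+\le c\log(\e/\eta)/\lambda.
\]
Therefore
\[
\E\Big[\1_{\Omega_1}\max_A|m_{1,A}(Z)-\pi_{1,A}(f)|\Big]
\le cR^{1-p}\eta\Big(1+\frac{\log(\e/\eta)}{n_R\eta^{2+S}}\Big)\le cR^{1-p}\eta.
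\]
The last step uses \eqref{eq:balance} in the first case. In the second case it uses the definition of
$\eta_R$ and $\eta_R\ge1/n_R$.

\emph{Step 3: summation.}
Write $b^j=(b^j-G_{R_0})+\sum_Rg_R+G_{R_1}$, where the sum is as in \eqref{eq:shell} and
$R_1>T^{1/p}$. By \eqref{eq:G}, $\nrm{G_{R_1}}\le MT^{-1/q}$. Lemma \ref{lem:bias} gives
$\cB_{b^j}(h(\psi^\theta))\le c\psi$, and $R_0^{1-p}\psi^\theta=\psi$. Combining Lemma \ref{lem:fit},
\eqref{eq:biasG} and Step 2, we obtain
\[
\cR(\tilde b_T)\le c\Big(\psi+T^{-1/q}+\sum_RR^{1-p}\eta_R\Big),\qquad
R^{1-p}\eta_R=T^{-1/q}\,n_R^{\frac1q-\frac1{2+S}}\log(\e n_R)^{\frac1{2+S}}.
\]
The numbers $n_R$ form a geometric progression in $[1,n_{R_0}]$. Since
$\kappa(\theta)-q=\theta(2+S-q)$, the exponent of $n_R$ has the sign of $\kappa(\theta)-q$.
If it is positive, the sum is at most $cR_0^{1-p}\eta_{R_0}$, which is at most $c\psi$ by
\eqref{eq:balance}. If it is negative, the sum is at most $cT^{-1/q}$. If it is zero, there are at most
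$c\log T$ terms, each at most $c(\log T/T)^{1/q}=c\psi$. Finally, $T^{-1/q}\le\psi$ when
$\kappa(\theta)\ge q$, and $\psi\le T^{-1/q}$ for large $T$ otherwise.
\end{proof}

\section{Proofs for Section \ref{sec:adap}}
\begin{proof}[Proof of Lemma \ref{lem:level}]
In each variable the dyadic partitions are nested. Hence
$\Pi_h\Pi_{h'}=\Pi_{h'}\Pi_h=\Pi_{h\vee h'}$, with the maximum taken coordinatewise. It follows that
$(\mathrm{Id}-\Pi_h)(\mathrm{Id}-\Pi_{h'})g=0$, that is,
\[
g=\Pi_hg+\Pi_{h'}g-\Pi_{h\vee h'}g.
\]
By \eqref{eq:proj}, some cell $Q$ of one of these three partitions satisfies
$|Q|^{-1}\int_Q|g|\ge4c_0\nrm g$. If $|g|>c_0\nrm g$ on a fraction $\vartheta$ of $Q$, then
$4c_0\le\vartheta+c_0$. So one of the two signs occupies a fraction at least $3c_0/2$ of $Q$. Since
$|Q|\ge V(h)\wedge V(h')$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:oracle}]
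The candidates depend only on $(X_t)_{t\le T/2}$. For large $T$, all pairs $(1,A)$ with $A\in\cA_h$
are admissible, and by Lemma \ref{lem:level} so are all pairs $(2,A_{h,h'})$. There are at most
$cT(\log T)^d$ pairs in total. Hence, with probability at least $1-T^{-2}$, the conclusions of
Proposition \ref{prop:mean} hold for all of them. We work on this event.

For every $h\in\mathscr H_T$, Lemmas \ref{lem:fit} and \ref{lem:level} then give
\begin{equation}\label{eq:three}
\begin{gathered}
\nrm{f_h-b^j}\le5\cB_{b^j}(h)+c\,\ep_T(V(h)),\\
\Upsilon(h)\le\nrm{f_h-b^j}+c\,\ep_T(1),\qquad\pen(h)\le c\,\ep_T(V(h)).
\end{gathered}
\end{equation}
Let $A=A_{h,\hat h}$. On $A$, the function $f_h-f_{\hat h}$ has constant sign and modulus at least
$c_0\nrm{f_h-f_{\hat h}}$. Also $\hat r_{2,A}\le\pen(h)+\pen(\hat h)$, because $A$ enters the penalty of
whichever bandwidth has the smaller volume. Therefore
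\begin{align*}
c_0\nrm{f_h-f_{\hat h}}&\le|\pi_{2,A}(f_h)-\hat m_{2,A}|+|\hat m_{2,A}-\pi_{2,A}(f_{\hat h})|\\
&\le\Upsilon(h)+\Upsilon(\hat h)+2\hat r_{2,A}\\
&\le2\big(\Upsilon(h)+2\pen(h)\big),
\end{align*}
where the last step uses the definition of $\hat h$. Together with \eqref{eq:three} and
$\ep_T(1)\le\ep_T(V(h))$, this proves the bound for $f_{\hat h}$. For $T\ge M$, clipping does not
increase the error and caps it at $2T$. The exceptional event thus adds at most $2/T\le c\,\ep_T(1)$ to
the risk.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adap}]
Let $\psi=\psi_T(0)$ and choose $h$ with $h_i\le\psi^{1/\beta_i}<2h_i$. Then
\[
V(h)\ge2^{-d}\psi^{d/\bar\beta}=2^{-d}(\log T/T)^{d/(q\bar\beta+d)},
\]
so $h\in\mathscr H_T$ for large $T$ and $\ep_T(V(h))\le c\psi$. Lemma \ref{lem:bias} gives
$\cB_{b^j}(h)\le c\psi$. Now apply Proposition \ref{prop:oracle}. For c), note that the hypothesis in
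(T3) eventually holds for every fixed $\nu$ with a second moment.
\end{proof}

\section{Proofs for Section \ref{sec:lower}}
We use one family of models throughout. Let $v\colon\R^d\to[-1,1]$ and $g\colon\R^d\to[0,1]$ be
Lipschitz, let $R\ge1$, and let $0\le\lambda\le1/R$. The model $(v,g,\lambda,R)$ has
\[
b(x)=-x+v(x)e_j,\qquad\sigma=I,\qquad\gamma(x)=g(x)I,\qquad\nu=\lambda\,\mathsf N(Re_j,R^2I),
\]
where $\mathsf N$ denotes a normal law. It has a unique strong solution from each starting point. At
the times of a Poisson clock of rate $\lambda$, it jumps by $g(X_{s-})Z$ with
$Z\sim\mathsf N(Re_j,R^2I)$. Between these times it is a diffusion with drift
\begin{equation}\label{eq:between}
-x+w(x),\qquad w=(v-\lambda Rg)e_j,\qquad|w|\le2.
\end{equation}
If $\lambda\le R^{-p}$, then $\int|z|^p\nu(\mathrm dz)$ is bounded by a constant depending only on $d$,
so \eqref{ass:N} holds.

\begin{lemma}\label{lem:models}
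Each of these models has a unique invariant law and satisfies $(\mathscr A)$ with $M$ depending only
on $d$. If $g\ge1/2$, its transition density is at most $ct^{-d/2}$ for $t\le1$, and its invariant
density is at most $c$, with $c$ depending only on $d$.
\end{lemma}
\begin{proof}
All constants in this proof depend only on $d$. Condition ($\mathscr A$3) is clear. Let $\xi$ be the
diffusion with drift \eqref{eq:between}, and let $k_t$ be its transition density. For $t\le1$, the
process $\e^t\xi_t$ has bounded drift and diffusion matrix $\e^{2t}I$. Aronson's two-sided Gaussian
estimates \cite{aronson}, whose constants depend only on the bounds on the coefficients, give
\begin{equation}\label{eq:aronson}
c^{-1}t^{-d/2}\e^{-c|\e^ty-x|^2/t}\le k_t(x,y)\le ct^{-d/2}\e^{-|\e^ty-x|^2/(ct)},\qquad0<t\le1.
\end{equation}

Let $U(x)=(1+|x|^2)^{1/2}$. This function is $1$-Lipschitz, and $\lambda\E|Z|\le1+\sqrt d$. So the
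generator $\mathcal L$ of the model satisfies $\mathcal LU\le-U+K$ for some $K=K(d)\ge1$, and hence
$P_1U\le\e^{-1}U+K$. The clock does not ring before time $1$ with probability at least $\e^{-1}$. By
\eqref{eq:aronson}, there is therefore an $\alpha>0$ with
\[
P_1(x,A)\ge\alpha|A|\qquad\text{for }A\subset D\text{ and }U(x)\le4K.
\]
We use Harris' theorem in the form of \cite{hm}. It states that $P_1U\le aU+K$ with $a<1$, together
with such a minorisation on $\{U\le K'\}$ for some $K'>2K/(1-a)$, implies that $P_1$ has a unique
invariant law $\mu$ and that
\[
\|P_n(x,\cdot)-\mu\|_{\mathrm{TV}}\le cU(x)\e^{-c'n},
\]
with constants depending only on $a,K,K',\alpha$. By uniqueness, $\mu$ is invariant for every $P_t$.
The drift inequality gives $\mu(U)\le2K$. Since the total variation distance is nonincreasing in time,
($\mathscr A$2) follows. Also $\mu(U\le4K)\ge1/2$, so $\mu(A)=\mu P_1(A)\ge\alpha|A|/2$ for
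$A\subset D$. This is ($\mathscr A$1).

Now let $g\ge1/2$ and $t\le1$, and condition on the clock. If it has not rung by time $t$, the density
of $X_t$ is at most $ct^{-d/2}$. Otherwise let $s$ be the last time it rang. Given the past, $X_s$ is
normal with covariance at least $I/4$, so its density is at most $c$. The same then holds for $X_t$,
because $\int k_{t-s}(x,y)\d x\le c$ by \eqref{eq:aronson}. The bound on the invariant density follows
from $\mu=\mu P_1$.
\end{proof}

The invariant laws of our models differ, but all of them dominate a fixed multiple of the uniform law
on $D$. Let $\P^\circ$ be the law of $(X_t)_{t\le T}$ when $X_0$ is uniform on $D$. Then
$\P\ge c\,\P^\circ$, so it suffices to prove the lower bounds under $\P^\circ$. If $g\ge1/2$, the same
domination and Lemma \ref{lem:models} give
\begin{equation}\label{eq:occup}
\E^\circ\int_0^T\1_Q(X_s)\d s\le cT|Q|\qquad\text{for Borel sets }Q.
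\end{equation}

Fix a smooth $\varphi\ge0$ with compact support in $(0,1)^d$ and maximum $1$. For $\psi\in(0,1]$,
place $n\ge2^{-d}\psi^{-d/\bar\beta}$ disjoint boxes $Q_1,\dots,Q_n$ with side lengths
$\psi^{1/\beta_i}$ in $D$. Let $\varphi_k$ be $\varphi$ rescaled to $Q_k$. By scaling,
$\psi^\theta\varphi_k\in\cH(\theta\beta,c)$ for $\theta\in(0,1]$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
\emph{The bound $\psi_T(\theta)$.}
Let $\psi=\psi_T(\theta)$, $R=\psi^{-(1-\theta)/(p-1)}$ and $\lambda=R^{-p}=\psi^{(1-\theta)q}$. Then
$\lambda R=\psi^{1-\theta}$. Put $\varphi_0=0$ and take $0<a\le\frac12\wedge(1-\gm)$. For
$0\le k\le n$, consider the model $(v_k,g_k,\lambda,R)$ with
\[
v_k=-a\psi\varphi_k,\qquad g_k=1-a\psi^\theta\varphi_k.
\]
All these models lie in $\Sigma_p(\beta,\theta)$ if $M$ is large enough. Their drifts are pairwise at
least $a\psi$ apart in $\nrm\cdot$. However, $v_k-\lambda Rg_k=-\lambda R$ for all $k$. By
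\eqref{eq:between}, the models therefore have the same dynamics between jumps, as well as the same
clock. They differ only in the law of jumps that start in $Q_k$.

For $t\in[\frac12,1]$,
\[
\KL\big(\mathsf N(tRe_j,t^2R^2I),\mathsf N(Re_j,R^2I)\big)
=\tfrac d2(t^2-1-2\log t)+\tfrac12(1-t)^2\le c(1-t)^2.
\]
The chain rule for the Kullback--Leibler divergence and \eqref{eq:occup} now give
\[
\KL(\P_k^\circ,\P_0^\circ)\le c\lambda a^2\psi^{2\theta}\,\E^\circ_k\int_0^T\1_{Q_k}(X_s)\d s
\le ca^2T\psi^{\kappa(\theta)}=ca^2\log T,
\]
with $c$ independent of $a$. Since $\log n\ge c'\log T$ for large $T$, we can fix $a$ so that the right
side is at most $\frac1{10}\log n$.

By \cite[Theorem 2.5]{tsy}, if $n+1\ge3$ parameters are pairwise at least $2s$ apart and
$\KL(\P_k^\circ,\P_0^\circ)\le\frac1{10}\log n$ for all $k$, then every estimator has error at least $s$,
with probability at least an absolute constant, under one of these laws. Taking $s=a\psi/2$ proves the
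first bound.

\emph{The bound $T^{-1/q}$.}
Let model $0$ be $(0,1,0,1)$, and let model $1$ be $(T^{-1/q},1,T^{-1},T^{1/p})$. Both lie in
$\Sigma_p(\beta,\theta)$, and both have $w=0$ in \eqref{eq:between}. The clock of model $1$ does not ring
in $[0,T]$ with probability $\e^{-1}$, so $\P_1^\circ\ge\e^{-1}\P_0^\circ$. By the triangle inequality,
\[
\E_0^\circ\nrm{\hat b-b_0^j}+\E_1^\circ\nrm{\hat b-b_1^j}\ge\e^{-1}\nrm{b_0^j-b_1^j}=\e^{-1}T^{-1/q}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noadap}]
Let $\psi=T^{-\bar\beta'/(q\bar\beta'+d)}$, and construct $Q_1$ and $\varphi_1$ with $\beta'$ in place of
$\beta$. Put $R=\psi^{-1/(p-1)}$ and $\lambda=R^{-p}=\psi^q$. Then $\lambda R=\psi$ and
$\lambda T|Q_1|=1$. Consider
\[
\text{model }0=(0,\varphi_1,\lambda,R)\in\Sigma_p(\beta),\qquad
\text{model }1=(-\psi\varphi_1,1,0,1)\in\Sigma_2(\beta').
\]
Both have $w=-\psi\varphi_1e_j$, while their drifts are $\psi$ apart in $\nrm\cdot$.

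Drive the two models by the same initial value and the same Brownian motion. Their paths agree on
$[0,T]$ unless the clock of model $0$ rings while the path of model $1$ is in $Q_1$. With
$O=\int_0^T\1_{Q_1}(X_s)\d s$, the measure $\e^{-\lambda O}\d\P_1^\circ$ is therefore dominated by both
$\P_0^\circ$ and $\P_1^\circ$. By Jensen's inequality and \eqref{eq:occup} for model $1$, its total mass is
at least $\exp(-\lambda\E_1^\circ O)\ge\e^{-c}$. The triangle inequality shows that the two risks add up
to at least $\e^{-c}\psi$.

The last assertion of the theorem follows from Theorem \ref{thm:adap}\,b), applied with $\sk$ large
enough, because $q>2$ and $\bar\beta'<\bar\beta$.
\end{proof}

\end{document}
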